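\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigid Calabi--Yau Threefolds without Quadratic Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gouv\^ea, Kiming and Yui asked whether rigid Calabi--Yau threefolds over $\QQ$ admit quadratic twists. We show that they need not. We construct a projective rigid Calabi--Yau threefold over $\QQ$ whose holomorphic 3-form is fixed by every complex birational automorphism. Consequently, all rigid threefolds over $\QQ$ in its complex birational class have the same newform. Its universal cover has no involution reversing the sign of the 3-form, and we determine exactly which twists of the newform come from $\QQ$-forms of this simply connected threefold.
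\end{abstract}

\maketitle

\section{Introduction}

A Calabi--Yau threefold is a smooth projective threefold $X$ with trivial canonical bundle and $H^1(\OO_X)=0$. It is rigid if $b_3(X)=2$. When a rigid Calabi--Yau threefold is defined over $\QQ$, the Galois representation on its third cohomology comes from a newform $f$ of weight four with rational coefficients, by Gouv\^ea--Yui \cite{GY} and Dieulefait \cite{Die}. Mazur and van Straten have asked which newforms occur in this way. We refer to Meyer \cite{Mey} for many examples, to Elkies--Sch\"utt \cite{ES} for the analogous problem in weight three, and to Paranjape--Ramakrishnan \cite{PR} for higher weights.

The first forms to try are the twists $f\otimes\chi_d$ of a form that is already realised, where $\chi_d$ is the character of $\QQ(\sqrt d)$. Gouv\^ea--Kiming--Yui \cite{GKY} showed that if $X$ has an involution over $\QQ$ acting as $-1$ on $H^3$, then twisting $X$ by this involution realises $f\otimes\chi_d$. They call the resulting threefold a quadratic twist of $X$. They found such involutions on many of the known rigid threefolds, and left open whether quadratic twists always exist.

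\subsection{Overview of results}

We answer this question in the negative. Since an involution may become regular only after a flop, we look for an obstruction that is birationally invariant.

In Section \ref{construction}, we construct a rigid Calabi--Yau threefold $X$ over $\QQ$ with $h^{1,1}=10$ and fundamental group $\ZZ/3$. Its universal cover $Y$ is a small resolution of the fibre product of two 3-isogenous elliptic surfaces. Our main result, Theorem \ref{main}, says that
\[
 g^*\Omega=\Omega \quad\text{for every birational automorphism $g$ of $X_\CC$,}
\]
where $\Omega$ is the holomorphic 3-form. It follows in Corollary \ref{oneform} that every rigid Calabi--Yau threefold over $\QQ$ that is birational to $X$ over $\CC$ has the same newform as $X$. This is a form $f_{18}$ of level $18$.

The obstruction is the class $\theta=x\cup\beta x\in H^3(X,\ZZ/3)$, where $x$ generates $H^1(X,\ZZ/3)$ and $\beta$ is the Bockstein. It does not change when $x$ is replaced by $-x$. This is the classical reason why a lens space with fundamental group $\ZZ/3$ has no self-map of degree $-1$; see \cite{Wh}. To use $\theta$ on $X$, we must show that it defines a nonzero homomorphism on the period lattice of $\Omega$. We do this in Section \ref{brauer}, using Brauer groups.

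In Section \ref{cover}, we turn to the simply connected threefold $Y$. Theorem \ref{simply} shows that it has no quadratic twist in the sense of \cite{GKY} either. If arbitrary $\QQ$-forms of $Y$ are allowed, then $f_{18}\otimes\chi_d$ is realised exactly when $d$ is a norm from $\QQ(\sqrt3)$.

The ingredients of the construction are well known. The elliptic surface is on Beauville's list \cite{Bea}, and the fibre product construction is Schoen's \cite{Sch1}. Free quotients of smooth fibre products were classified by Bouchard--Donagi \cite{BD}. Torsion in the cohomology of fibre products and of their quotients was studied in \cite{Sch2} and \cite{BKOS}.

Our results concern twists of a given threefold, and do not show that any newform fails to be realised by other threefolds. We also do not know a simply connected example for the birational statement.

\section{Preliminaries and notation}

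\subsection{Notation}\label{notation}

Topological invariants of a variety over $\QQ$ are those of its complex points, and $H^3_\ell(V)$ means $H^3_{\text{\'et}}(V_{\overline\QQ},\QQ_\ell)$. We put $k=\QQ(\sqrt{-3})$ and $K=\CC(t)$, and write $c$ for the nontrivial element of $\Gal(k/\QQ)$.

We use the following standard facts about the Brauer group $\Br(V)=H^2_{\text{\'et}}(V,\Gm)$ of a smooth complex variety \cite{CTS}.
\begin{itemize}
\item[(i)] $\Br(V)$ is the subgroup of $\Br(\CC(V))$ consisting of the classes with trivial residue along every prime divisor. In particular, it is a torsion group.
\item[(ii)] For $x\in H^1(V,\ZZ/3)$ and $h\in\CC(V)^*$, the cyclic class $(x,h)$ has residue $\mathrm{ord}_C(h)\cdot x|_{\CC(C)}$ along a prime divisor $C$.
\item[(iii)] The Kummer sequence and the integral Bockstein give a natural homomorphism $\delta:\Br(V)\to H^3(V,\ZZ)$, whose image is the torsion subgroup.
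\end{itemize}

\subsection{The setup}\label{setup}

Let $E_{a,b}$ be the curve $y^2+axy+by=x^3$. It has discriminant $b^3(a^3-27b)$, and $P=(0,0)$ is a point of order three. Take
\[
 a=u+2v,\qquad b=uv^2,\qquad\text{so that}\qquad a^3-27b=(u-v)^2(u+8v).
\]
This defines a rational elliptic surface $\pi:J\to\PP^1$ over $\QQ$, where $t=u/v$ is the coordinate on the base. Its singular fibres are
\[
 I_3 \text{ at } t=0,\qquad I_6 \text{ at } t=\infty,\qquad I_1 \text{ at } t=-8,\qquad I_2 \text{ at } t=1 .
\]
By the Shioda--Tate formula, its Mordell--Weil group over $\CC$ is finite of order $\sqrt{3\cdot6\cdot1\cdot2}=6$. It is generated by $P$ and the point $Q=(-v^2,v^3)$ of order two.

The section $P$ passes through the node of the Weierstrass fibre at $t=0,\infty$, and $Q$ does so at $t=1,\infty$. Hence the Mordell--Weil group acts transitively on the components, and on the nodes, of each singular fibre. Moreover, translation by $P$ has no fixed point over
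\[
 U=\PP^1\setminus\{1,-8\}.
\]

The substitution $(u,v)\mapsto(u+8v,u-v)$ replaces $(a,b)$ by $(3a,a^3-27b)$. It induces the involution $w(t)=(t+8)/(t-1)$, which exchanges $0$ with $-8$ and $\infty$ with $1$. Let $E$ be the generic fibre of $\pi$, let $E'=w^*E$, and let $P'=w^*P$.

\begin{lemma}\label{isogeny}
There is an isogeny $\phi:E\to E'$ over $k(t)$ with kernel $\langle P\rangle$ such that $c(\phi)=-\phi$. The isogeny $w^*\phi:E'\to E$ equals $-\widehat\phi$, where $\widehat\phi$ is the dual isogeny.
\end{lemma}

\begin{proof}
The curve $E_{a,b}$ has $c_4=a^4-24ab$ and $c_6=-a^6+36a^3b-216b^2$. V\'elu's model of its quotient by $\langle P\rangle$ is
\[
 y^2+axy+by=x^3-5abx-(a^3b+7b^2),
\]
and the quotient map preserves the standard invariant differential $\omega$. This model has $c_4=a^4+216ab$ and $c_6=-a^6+540a^3b+5832b^2$. The invariants of $E_{3a,a^3-27b}$ are $9$ and $-27$ times these. Hence there is a unique isogeny $E_{a,b}\to E_{3a,a^3-27b}$ with kernel $\langle P\rangle$ that pulls the standard differential back to $\omega/\sqrt{-3}$. This gives $\phi$, and $c(\phi)=-\phi$.

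Applying the construction twice, we arrive at $E_{9a,729b}$. Its identification with $E_{a,b}$ is $(x,y)\mapsto(x/81,y/729)$, which multiplies the differential by $9$. Thus $w^*\phi\circ\phi=[-3]$.
\end{proof}

Since the $j$-invariant is not constant, $\Hom_K(E,E')=\ZZ\phi$ and $\Hom_K(E',E)=\ZZ\widehat\phi$. We now form the fibre product
\[
 W=\{(z,z')\in J\times J:\ \pi(z')=w(\pi(z))\},
\]
fibred over $\PP^1$ by $\pi(z)$. Its generic fibre over $K$ is $A=E\times E'$. Its singular fibres at $0,\infty,-8,1$ are, respectively,
\begin{equation}\label{fibres}
 I_3\times I_1,\qquad I_6\times I_2,\qquad I_1\times I_3,\qquad I_2\times I_6 .
\end{equation}
The singular points of $W$ are the $30$ pairs of nodes, and they are ordinary double points.

Translations give an action of $H=A(K)\cong(\ZZ/6)^2$ on $W$, defined over $\QQ$. It is transitive on the components, and on the singular points of $W$, in each fibre. The subgroup
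\[
 G=\langle(P,P')\rangle\cong\ZZ/3
\]
acts freely, because $U$ and $w(U)=\PP^1\setminus\{0,\infty\}$ cover $\PP^1$. The involution $s(z,z')=(z',z)$ normalises $H$ and commutes with $G$.

\section{Construction of the threefolds}\label{construction}

In this section, we find a small resolution that is projective, $G$-equivariant and defined over $\QQ$. For this we have to change the $\QQ$-structure of $W$.

Recall that
\begin{equation}\label{picA}
 \Pic(A)=\Pic(E)\oplus\Pic(E')\oplus\Hom_K(E,E').
\end{equation}
For a Weil divisor $Z$ on $W_\CC$, define $m(Z)\in\ZZ$ by requiring the last component of $Z|_A$ to be $m(Z)\phi$. This number is unchanged by translations. Let $\Gamma\subset W_k$ be the closure of the graph of $\phi$, so that $m(\Gamma)=1$, and put
\[
 D=\sum_{h\in H}h(\Gamma).
\]

\begin{lemma}\label{divisor}
\begin{itemize}
\item[(a)] An $H$-invariant divisor $Z$ with $m(Z)=0$ is $\QQ$-Cartier.
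\item[(b)] The divisors $D+s(D)$ and $D+c(D)$ are $\QQ$-Cartier.
\item[(c)] $D$ is not $\QQ$-Cartier at any singular point of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{picA}, we have $Z\sim C+V$, where $C$ is restricted from $J\times J$ and $V$ is supported in fibres. Now sum over $H$. The sum of the translates of $V$ is a combination of whole fibres, and so is Cartier.

(b) By Lemma \ref{isogeny}, $c(\Gamma)$ is the graph of $-\phi$, and $s(\Gamma)$ is the transposed graph of $-\widehat\phi$. Both have $m=-1$, so (a) applies.

(c) Over $U$, the quotient of $J$ by $\langle P\rangle$ is smooth and relatively minimal. Hence $\phi$ extends over $U$ to an \'etale morphism of elliptic surfaces. Let $t_0\in\{0,\infty\}$. Orient the two polygons over $t_0$ so that $\phi$ preserves orientations. Translations preserve them too, so near this fibre every $h(\Gamma)$ is the graph of an orientation-preserving \'etale map.

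At a singular point over $t_0$, write $W$ analytically as $x_1x_2=x_1'x_2'$, numbering the branches according to the orientations. Each $h(\Gamma)$ through this point has equations $x_1'=\alpha x_1$ and $x_2=\alpha x_2'$, for some unit $\alpha$. The divisor of $x_1'-\alpha x_1$ is then $h(\Gamma)+\Pi$, where $\Pi=\{x_1=x_1'=0\}$. The plane $\Pi$ generates the local class group $\ZZ$. By transitivity, at least one $h(\Gamma)$ passes through the point. Hence the local class of $D$ is a nonzero multiple of $\Pi$.

Finally, $s$ takes these singular points to those over $-8$ and $1$, and so (b) gives the result there.
\end{proof}

Let $W_1$ be the $\QQ$-form of $W$ obtained by letting $c$ act on $W_k$ as $sc$. As $s$ commutes with $G$, the group $G$ acts on $W_1$ over $\QQ$. The $G$-invariant divisor $D_1=D+sc(D)$ descends to $W_1$. By Lemma \ref{divisor}(b), it differs from $2D$ by a $\QQ$-Cartier divisor. We define
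\[
 Y=\text{the blow-up of $W_1$ in the ideal $\OO(-D_1)$},\qquad X=Y/G .
\]

\begin{proposition}\label{CY}
$Y$ and $X$ are rigid Calabi--Yau threefolds over $\QQ$, with $h^{1,1}=30$ and $h^{1,1}=10$ respectively. The threefold $Y$ is simply connected, and $\pi_1(X)=G$.
\end{proposition}

\begin{proof}
At each singular point, $\OO(-D_1)$ is isomorphic to a positive power of the ideal of a plane, by Lemma \ref{divisor}(c). Hence $Y\to W_1$ is a projective small resolution. Since $W$ is an anticanonical divisor in $J\times J$, the canonical bundle of $Y$ is trivial.

The zero sections give two copies of $J$ in the smooth locus of $W_\CC$, and hence in $Y_\CC$. The fundamental group of the union of the smooth fibres is generated by loops in the zero section and in the two factors of one fibre. All these loops lie in the two copies of $J$, which are simply connected. Thus $\pi_1(Y)=1$, and $Y$ is a Calabi--Yau threefold.

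By \eqref{fibres}, the Euler number of $W$ is $30$, and so that of $Y$ is $60$. The components of fibres span a subgroup of $\Pic(Y_\CC)$ of rank $1+(2+11+2+11)=27$. The quotient $\Pic(A)$ has rank $3$. Hence $h^{1,1}(Y)=30$ and $h^{2,1}(Y)=0$.

The group $G$ acts freely, and preserves the 3-form since it acts by translations on $A$. The assertions about $X$ follow, its Euler number being $20$.
\end{proof}

Let $f_6=(\eta(z)\eta(2z)\eta(3z)\eta(6z))^2$ be the newform spanning $S_4(\Gamma_1(6))$, and let $f_{18}=f_6\otimes\chi_{-3}$. Let $\widehat W$ be the blow-up of the singular points of $W$, with its original $\QQ$-structure.

\begin{lemma}\label{galois}
$H^3_\ell(\widehat W/G)$ is the representation attached to $f_{18}$. An endomorphism of $H^3_\ell(X)$ that commutes with an open subgroup of $\Gal(\overline\QQ/\QQ)$ is a scalar.
\end{lemma}

\begin{proof}
Over $k$, the threefold $\widehat W$ is the blow-up of $Y$ along its exceptional rational curves. Hence $H^3_\ell(\widehat W)=H^3_\ell(\widehat W/G)$ has dimension two, and is isomorphic to $H^3_\ell(X)$ over $k$.

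The surface $J$ has a rational section of order six and a $j$-map of degree $12$, so it is the universal curve over $X_1(6)$. Let $\mathbb V=R^1\pi_*\QQ_\ell$ on the smooth locus. By Lemma \ref{isogeny}, the local system of $E'$ is $\mathbb V\otimes\chi_{-3}$. The Leray spectral sequence then shows that the parabolic cohomology of $\mathrm{Sym}^2\mathbb V\otimes\chi_{-3}$ is a subquotient of $H^3_\ell(\widehat W)$. By \cite{Del}, this is the two-dimensional representation attached to $f_6\otimes\chi_{-3}$.

The form $f_6$ has squarefree level and trivial character, so it has no complex multiplication. The representation of such a form remains absolutely irreducible on every open subgroup \cite{Rib}.
\end{proof}

\section{Brauer groups and the period lattice}\label{brauer}

Throughout this section we work over $\CC$. Let $x\in H^1(X,\ZZ/3)$ be the class of the cover $Y\to X$, and let
\[
 \theta=x\cup\beta x\in H^3(X,\ZZ/3).
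\]
This is the pullback of a generator of $H^3(G,\ZZ/3)$. We will show that evaluation of $\theta$ on $H_3(X,\ZZ)$ is nonzero, and that it vanishes on torsion classes.

The first lemma uses the description of the Brauer group of a product of elliptic curves due to Skorobogatov--Zarhin \cite{SZ}. We recall the argument.

\begin{lemma}\label{brY}
$\Br(Y)$ has no element of order three.
\end{lemma}

\begin{proof}
Let $\alpha\in\Br(Y)[3]$. Its restrictions to the two copies of the rational surface $J$ vanish. Hence $\alpha|_A$ vanishes on $E\times0$ and on $0\times E'$.

The classes that vanish on both axes form a direct summand of the Kummer sequence
\[
 0\to\Pic(A)/3\to H^2(A,\mu_3)\to\Br(A)[3]\to0 .
\]
In the first term this summand is $\Hom_K(E,E')/3$. In the second it is $\Hom_K(E[3],E'[3])$, by the K\"unneth formula. It therefore suffices to show that $\phi$ spans the latter group.

Let $\psi:E[3]\to E'[3]$ be Galois equivariant. The monodromy at $t=0$ is trivial on $E[3]$, and is a nontrivial transvection on $E'[3]$. So the image of $\psi$ lies in the fixed line $\langle P'\rangle$. At $t=-8$ the roles are reversed, and we obtain $\psi(P)=0$. Thus $\psi$ lies in the one-dimensional space $\Hom(E[3]/\langle P\rangle,\langle P'\rangle)$, in which $\phi$ is nonzero.
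\end{proof}

\begin{lemma}\label{H1}
$H^1(G,\Pic A)=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $G$, and put $N=1+\sigma+\sigma^2$. The torsion subgroup of $\Pic(A)$ is $\Pic^0(A)\cong(\ZZ/6)^2$. The group $G$ acts trivially on this subgroup and on the quotient by it. Hence $\ker N=\Pic(A)[3]\cong(\ZZ/3)^2$. This group is generated by the images of the divisors $0\times E'$ and $E\times0$ under $\sigma-1$.
\end{proof}

\begin{proposition}\label{nonzero}
The homomorphism $\theta:H_3(X,\ZZ)\to\ZZ/3$ is nonzero.
\end{proposition}

\begin{proof}
Consider the Hochschild--Serre spectral sequence
\[
 E_2^{p,q}=H^p(G,H^q_{\text{\'et}}(Y,\Gm))\Rightarrow H^{p+q}_{\text{\'et}}(X,\Gm).
\]
Two differentials can reach $E_2^{3,0}=H^3(G,\CC^*)\cong\ZZ/3$.

The first starts at $H^1(G,\Pic Y)$. Compare with the spectral sequence of the cover $A\to A/G$. The map $H^3(G,\CC^*)\to H^3(G,K^*)$ is an isomorphism, both groups being $\mu_3$. So this differential vanishes by Lemma \ref{H1}. The second starts at a subgroup of $\Br(Y)$, and vanishes by Lemma \ref{brY}.

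Therefore $H^3(G,\CC^*)$ injects into $H^3_{\text{\'et}}(X,\Gm)$. Identify $\QQ/\ZZ$ with the roots of unity. Then
\[
 H^3(G,\ZZ/3)\cong H^3(G,\QQ/\ZZ)\cong H^3(G,\CC^*),
\]
and so $\theta$ has nonzero image in $H^3(X,\QQ/\ZZ)=\Hom(H_3(X,\ZZ),\QQ/\ZZ)$.
\end{proof}

\begin{proposition}\label{torsion}
The homomorphism $\theta$ vanishes on the torsion subgroup of $H_3(X,\ZZ)$.
\end{proposition}

\begin{proof}
By Poincar\'e duality, we must show that $\theta\cup\tau=0$ for every 3-primary torsion class $\tau\in H^3(X,\ZZ)$. Write $\tau=\delta(\alpha)$, where $\alpha\in\Br(X)$ is 3-primary. By Lemma \ref{brY}, the class $\alpha$ vanishes on $Y$. By Lemma \ref{H1} and the spectral sequence of $A\to A/G$, its restriction to $A/G$ comes from $H^2(G,K^*)$. In other words,
\[
 \alpha=(x,h)\qquad\text{for some } h\in K^*.
\]
If $X_{t_0}$ is a smooth fibre, then $Y_{t_0}\to X_{t_0}$ is a connected cover. Since $\alpha$ has no residue along $X_{t_0}$, the order of $h$ at $t_0$ is divisible by three.

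Let $S=\pi^{-1}(U)/\langle P\rangle$, a smooth elliptic surface over $U$, and let $x_S\in H^1(S,\ZZ/3)$ be the class of the cover $\pi^{-1}(U)\to S$. The two projections of $W$ induce morphisms
\[
 q:X_U\to S,\qquad q':X_{w(U)}\to S,
\]
lying over the identity and over $w$ respectively. Both pull $x_S$ back to $x$.

The class $(x_S,h)$ has no residue along horizontal curves of $S$. It has none along smooth fibres, by the previous observation about $h$. It has none along components of singular fibres, because an \'etale cover splits over the normalisation of a complete rational curve. Hence $(x_S,h)$ lies in $\Br(S)$, and its pullback by $q$ is $\alpha|_{X_U}$. Thus $\tau|_{X_U}$ is pulled back from $S$ by $q$, while $\theta|_{X_{w(U)}}$ is pulled back from $S$ by $q'$.

Choose disjoint simple arcs in $\PP^1(\CC)$ joining $1$ to $-8$ and $0$ to $\infty$. Their complements are open discs $\Delta\subset U$ and $\Delta'\subset w(U)$ that cover $\PP^1(\CC)$. Over a disc, $S$ has the homotopy type of a 2-torus with one 2-cell attached for each node, so its third cohomology vanishes with any coefficients. Therefore $\tau$ vanishes on $X_\Delta$, and $\theta$ vanishes on $X_{\Delta'}$. These two open sets cover $X$, and so $\theta\cup\tau=0$.
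\end{proof}

\section{Birational automorphisms and twists}\label{birational}

Fix a nonzero holomorphic 3-form $\Omega$ on $X$. Since $H^3(X,\CC)$ is spanned by $\Omega$ and $\overline\Omega$, integration of $\Omega$ identifies $H_3(X,\ZZ)$ modulo torsion with a lattice $\Lambda\subset\CC$. By Propositions \ref{nonzero} and \ref{torsion}, we obtain a surjection
\[
 \theta:\Lambda\to\ZZ/3 .
\]

\begin{theorem}\label{main}
Let $g$ be a dominant rational self-map of $X_\CC$, and write $g^*\Omega=\lambda\Omega$. Then $\lambda$ is an integer congruent to $0$ or $1$ modulo $3$. In particular, $g^*\Omega=\Omega$ whenever $g$ is birational.
\end{theorem}

\begin{proof}
Choose a smooth projective threefold $Z$ with a birational morphism $r_1:Z\to X$ such that $r_2=g\circ r_1$ is a morphism. The endomorphism $r_{1*}r_2^*$ of $H^3(X,\QQ)$ has eigenvalues $\lambda$ and $\overline\lambda$, and preserves integral classes. The maps $r_1$ and $r_2$ are defined over a finitely generated field. Hence this endomorphism commutes with an open subgroup of $\Gal(\overline\QQ/\QQ)$ on $H^3_\ell(X)$. By Lemma \ref{galois} it is a scalar, and so $\lambda\in\ZZ$.

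The map $r_1$ induces an isomorphism of fundamental groups, so $r_1^*x$ generates $H^1(Z,\ZZ/3)$. Thus $r_2^*x=e\,r_1^*x$ for some $e\in\ZZ/3$, and
\[
 r_2^*\theta=e^2\,r_1^*\theta,\qquad r_2^*\Omega=\lambda\,r_1^*\Omega .
\]
As $r_1$ has degree one, every class in $H_3(X,\ZZ)$ has the form $r_{1*}\gamma$. Evaluating the two identities on $\gamma$ gives
\[
 \theta(\lambda z)=e^2\theta(z)\qquad\text{for all } z\in\Lambda .
\]
Since $\theta\neq0$, we conclude that $\lambda\equiv e^2$ modulo $3$. If $g$ is birational, then $\lambda^{-1}$ is an integer as well, and so $\lambda=1$.
\end{proof}

\begin{corollary}\label{oneform}
Let $X'$ be a smooth projective threefold over $\QQ$ with $b_3=2$ that is birational to $X$ over $\CC$. Then $H^3_\ell(X')$ is the representation attached to $f_{18}$. In particular, no nontrivial quadratic twist of $f_{18}$ is realised by a rigid Calabi--Yau threefold in this birational class, and no such threefold admits a quadratic twist.
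\end{corollary}

\begin{proof}
There is a birational map $h:X\dashrightarrow X'$ over $\overline\QQ$. It induces an isomorphism $h^*$ on $H^3$, which is determined by its effect on the holomorphic 3-form. For $\sigma\in\Gal(\overline\QQ/\QQ)$, the maps $\sigma(h)$ and $h$ differ by a birational automorphism of $X$. By Theorem \ref{main}, they induce the same map on $H^3$. This says that $h^*:H^3_\ell(X')\to H^3_\ell(X)$ is Galois equivariant.

To identify the representation, apply this to $X'=\widehat W/G$ and use Lemma \ref{galois}. Since $f_{18}$ has no complex multiplication, it differs from each of its nontrivial quadratic twists.
\end{proof}

\begin{remark}
Theorem \ref{main} also shows that $X_\CC$ has no rational map of degree two onto a threefold of geometric genus zero, since the covering involution would reverse the sign of $\Omega$. For instance, $X$ is not birational to a double octic.
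\end{remark}

\section{The universal cover}\label{cover}

In this section, we compute the automorphism group of $Y$ and use it to describe the twists of $Y$. Consider the automorphisms
\[
 \iota(z,z')=(z,-z'),\qquad \rho=\iota s
\]
of $W$. The automorphism $\rho$ lies over $w$ and has order four. We have $\rho^2(z,z')=(-z,-z')$ and $s\rho s=\rho^{-1}$.

By Lemma \ref{divisor}, both $\iota$ and $s$ send $D$ to $-D$ modulo $\QQ$-Cartier divisors. Hence $\rho$ lifts to an automorphism of $Y_k$, as do the elements of $H$. On the other hand, $\iota$ does not lift, because $D$ has nonzero degree of the same sign on all exceptional curves.

\begin{lemma}\label{abelian}
Every abelian surface in $Y_\CC$ is a fibre of $Y\to\PP^1$.
\end{lemma}

\begin{proof}
Suppose an abelian surface $T\subset Y$ maps onto $\PP^1$. Its fibres have self-intersection zero, so each of them is, as a set, a disjoint union of smooth elliptic curves. Let $C$ be one of these curves lying in the fibre $Y_0$.

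The divisor $Y_0$ has normal crossings. Its singular locus is a union of rational curves, and its smooth locus is a disjoint union of copies of $\Gm^2$. Hence $C$ passes through a singular point $y$ of $Y_0$. Each local branch of $Y_0$ at $y$ meets $T$ in a curve germ, which must be the germ of $C$. Thus $C$ lies in the singular locus of $Y_0$, which is impossible as $C$ is elliptic.
\end{proof}

\begin{proposition}\label{aut}
$\Aut(Y_\CC)=H\rtimes\langle\rho\rangle$.
\end{proposition}

\begin{proof}
By Lemma \ref{abelian}, an automorphism $g$ induces an automorphism of $\PP^1$. Counting components in \eqref{fibres}, we see that it preserves each of the pairs $\{0,-8\}$ and $\{1,\infty\}$. The only such automorphisms are the identity and $w$: indeed, the automorphism that fixes $\infty$ and exchanges $0$ with $-8$ does not fix $1$. After composing with $\rho$ if necessary, we may assume that $g$ acts trivially on the base.

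After composing with a translation, $g$ is then a group automorphism of $A$, given by a matrix
\[
 \begin{pmatrix} n_1 & n_2\widehat\phi\\ n_3\phi & n_4\end{pmatrix},\qquad n_i\in\ZZ .
\]
The space $H_1(Y_0,\QQ)=H_1(I_3,\QQ)\oplus H_1(I_1,\QQ)$ is the quotient of the first homology of a nearby fibre by the vanishing cycles. The isogenies $\phi$ and $\widehat\phi$ induce isomorphisms between its two summands. The second summand is spanned by the images of the first homology groups of the irreducible components of $Y_0$. It is therefore preserved by $g$, and so $n_2=0$. The same argument at $t=-8$ gives $n_3=0$.

Hence $g$ is one of $1,\rho^2,\iota,\iota\rho^2$. The last two do not lift to $Y$.
\end{proof}

\begin{theorem}\label{simply}
No involution of $Y_\CC$ acts as $-1$ on $H^3$. For $d\in\QQ^*$, there is a $\QQ$-form of $Y$ with newform $f_{18}\otimes\chi_d$ if and only if $d$ is a norm from $\QQ(\sqrt3)$. For example, there is none with $d=-1$.
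\end{theorem}

\begin{proof}
The involution $s$ induces a birational automorphism of $X$, so it fixes $\Omega$ by Theorem \ref{main}. The involution $\iota$ reverses the sign of $\Omega$, and $H$ fixes $\Omega$. By Proposition \ref{aut}, the group $\Aut(Y_\CC)$ therefore acts on $H^3$ through
\[
 \Aut(Y_\CC)\to\langle\rho\rangle\cong\ZZ/4\to\{\pm1\}.
\]
An element acting as $-1$ has order divisible by four. This proves the first assertion.

We have $H^3_\ell(Y)=H^3_\ell(X)$, so the newform of $Y$ is $f_{18}$. A $\QQ$-form of $Y$ is given by a Galois cocycle with values in $\Aut(Y_{\overline\QQ})$. Its newform is the twist of $f_{18}$ by the image of this cocycle in $H^1(\QQ,\{\pm1\})$, and distinct characters give distinct twists.

By the definition of $W_1$, the Galois group acts on $\Aut(Y_{\overline\QQ})$ through $\Gal(k/\QQ)$, with $c$ acting as conjugation by $s$. So $\langle\rho\rangle$ is the Galois module $\ZZ/4\otimes\chi_{-3}$, both as a subgroup and as a quotient. Hence $\chi_d$ occurs if and only if it lifts to $H^1(\QQ,\ZZ/4\otimes\chi_{-3})$. The obstruction to lifting is
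\[
 \chi_d\cup\chi_d+\chi_d\cup\chi_{-3}=(d,-1)+(d,-3)=(d,3)\in\Br(\QQ)[2].
\]
It vanishes exactly when $d$ is a norm from $\QQ(\sqrt3)$. The algebra $(-1,3)$ is ramified at $3$, which gives the last assertion.
\end{proof}

\end{document}
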